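\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Invariant subspace problem: the generic version]{Invariant subspace problem for rank-one perturbations: the generic version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a bounded operator on an infinite dimensional Banach space $X$, real or complex. We prove that, for all $(x,f)$ in a dense $G_\delta$ subset of $X\times X^*$, the operator $T+\alpha\,x\otimes f$ has an invariant subspace of infinite dimension and codimension for \emph{every} scalar $\alpha\neq0$. The subspace can be chosen hyperinvariant unless $p(T)$ has finite rank for some irreducible polynomial $p$, and this exception is necessary. If $T$ is quasinilpotent and cyclic, the root vectors of these perturbations span $X$. This strengthens a theorem of Tcaciuc and M\"uller and extends it to real scalars.
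\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Tcaciuc \cite{T20} and M\"uller \cite{M20} proved that every operator on an infinite dimensional complex Banach space has a perturbation, of rank at most one and arbitrarily small norm, with an invariant \emph{half-space}, that is, a closed subspace of infinite dimension and codimension. We show that almost any rank-one direction will do, in the sense of Baire category, and that the size of the perturbation and the field of scalars are irrelevant. We also decide when the half-space can be made hyperinvariant.

Some perturbation is needed. Operators without non-trivial invariant subspaces were constructed by Enflo \cite{E87} and Read, who also found a quasinilpotent one \cite{R97}. On Hilbert space, a counterexample to the hyperinvariant subspace problem \cite{O26} and one to the invariant subspace problem \cite{C26} were announced in 2026; see \cite{B26} for quasinilpotent examples over both fields. Our proofs do not depend on these works.

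Brown and Pearcy \cite{BP71} obtained invariant half-spaces for small compact perturbations on Hilbert space. The problem for finite rank perturbations was posed by Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT09}. For complex scalars it was solved, with rank one, by Popov and Tcaciuc \cite{PT13} in reflexive spaces and by Tcaciuc \cite{T19} in general, and the norm was then controlled in \cite{T20,M20}. For real scalars we know only of partial results, due to Tcaciuc and Wallis \cite{TW17}, which need hypotheses such as the existence of a boundary point of the real spectrum that is not an eigenvalue.

The earlier work closest to ours is \cite{T19b}. There $T$ is a quasinilpotent operator on a complex space, neither $T$ nor $T^*$ has eigenvalues, and $F$ is any rank-one operator. The conclusion is that $T+\alpha F$ has an invariant half-space for all $\alpha\ne0$ with at most two exceptions. Bra\v{c}i\v{c}, Drnov\v{s}ek, Kandi\'c, M\"uller and Peperko \cite{BDKMP26} study the spectral radius of $T+\alpha F$ for arbitrary $T$, and its non-zero eigenvalues for quasinilpotent $T$. For particular quasinilpotent operators, Bra\v{c}i\v{c} and Kandi\'c \cite{BK26} find many $F$ such that $T+\alpha F$ has many spectral components for every $\alpha\neq0$.

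Throughout, $X$ is an infinite dimensional Banach space over $\K=\R$ or $\C$, not necessarily separable, and $x\otimes f$ is the operator $y\mapsto f(y)x$. A statement holds for a \emph{generic} pair $(x,f)$ if it holds on a dense $G_\delta$ subset of $X\times X^*$ in the norm topology. Our main result is the following.

\begin{theorem}\label{main}
Let $T\in\B(X)$.
\begin{enumerate}
\item For a generic pair $(x,f)$, the operator $T+\alpha\,x\otimes f$ has an invariant half-space for every $\alpha\in\K\setminus\{0\}$.
\item If $p(T)$ has infinite rank for every irreducible $p\in\K[z]$, the half-space in \textup{(1)} can be chosen hyperinvariant for $T+\alpha\,x\otimes f$.
\item If $p(T)$ has finite rank for some irreducible $p\in\K[z]$, no finite rank perturbation of $T$ has a hyperinvariant half-space.
\end{enumerate}
\end{theorem}

For $\K=\C$, the operators in (3) are those of the form scalar plus finite rank. Taking $\alpha$ small in (1) gives the theorem of \cite{T20,M20}, with one direction serving for all bounds on the norm. For $\K=\R$ it solves the problem of \cite{APTT09} without any hypothesis. One cannot admit $\alpha=0$, and the exceptional pairs may be dense (Remark \ref{sharp}).

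Unless $T$ is algebraic, the half-spaces come from new isolated eigenvalues. Let $E$ be the set of points of $\partial\sigma(T)$ that are not poles of the resolvent. It is empty exactly when $T$ is algebraic.

\begin{theorem}\label{eigen}
Suppose that $T\in\B(X)$ is not algebraic. For a generic pair $(x,f)$ and every $\alpha\in\K\setminus\{0\}$, the set $\sigma(T+\alpha\,x\otimes f)\setminus\sigma(T)$ consists of isolated eigenvalues of finite algebraic multiplicity, and its set of accumulation points is exactly $E$.
\end{theorem}

In the quasinilpotent case, to which \cite{T20} reduces the problem, we can also identify the span of the root vectors. We write $[\,\cdot\,]$ for the closed linear span.

\begin{theorem}\label{complete}
Suppose that $T\in\B(X)$ is quasinilpotent but not nilpotent. For a generic pair $(x,f)$ and every $\alpha\in\K\setminus\{0\}$, the Riesz projections $Q_n$ of $T+\alpha\,x\otimes f$ at its non-zero eigenvalues satisfy
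$$
\Bigl[\bigcup_nQ_nX\Bigr]=[T^kx]_{k\ge0},\qquad \bigcap_n\Ker Q_n=\bigcap_{k\ge0}\Ker (f\circ T^k).
$$
\end{theorem}

Section \ref{def} fixes the notation and states the classical results we need. Theorems \ref{eigen} and \ref{main} are proved in Section \ref{generic}, the main step being Proposition \ref{cover}, and Theorem \ref{complete} is proved in Section \ref{quasi}. The reduction to the value distribution of a scalar function, and the use of Picard's theorem at an isolated singularity, come from \cite{APTT09,T19b}. We combine them with a way of adding partial fractions to that function, and with a rescaling argument, of a kind familiar from the theory of normal families, at non-isolated singularities.

\section{Definitions and Preliminaries}\label{def}

A closed subspace is \emph{hyperinvariant} for an operator $S$ if it is invariant for every operator commuting with $S$. If $\K=\C$, put $X_\C=X$. If $\K=\R$, let $X_\C=X+iX$ with the norm $\norm{y}=\max_\theta\norm{\re(e^{i\theta}y)}$. Operators and functionals on $X$ extend to $X_\C$ with the same norm, and spectral notions refer to these extensions. In the real case we always add together the Riesz projections at two conjugate eigenvalues, so as to obtain a projection on $X$.

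Fix $T\in\B(X)$ and write $R(\la)=(\la-T)^{-1}$ for $\la\in\rho(T)$. Let $\Omega$ be the union of $\rho(T)$ and the set of poles of $R$. Then $\Omega$ is open and $E=\partial\Omega$. Hence $E=\emptyset$ if and only if $\sigma(T)$ is a finite set of poles, which means that $T$ is algebraic. If $\K=\R$, the set $E$ is symmetric about the real axis.

For $(x,f)\in X\times X^*$, the \emph{weak resolvent}
$$
g_{x,f}(\la)=f(R(\la)x)
$$
is holomorphic on $\rho(T)$ and meromorphic on $\Omega$. It depends continuously on $(x,f)$ for locally uniform convergence on $\rho(T)$. Let $S=T+\alpha\,x\otimes f$ and $\la\in\rho(T)$. Since $\la-S=(\la-T)(I-\alpha R(\la)x\otimes f)$, we have $\la\in\sigma(S)$ if and only if $\alpha g_{x,f}(\la)=1$, and otherwise
\begin{equation}\label{res}
(\la-S)^{-1}=R(\la)+\frac{\alpha\,R(\la)x\otimes (f\circ R(\la))}{1-\alpha g_{x,f}(\la)}.
\end{equation}

The first tool is a standard consequence of the stability of the semi-Fredholm index and the analytic Fredholm theorem; see \cite[Chapter III]{M07}.

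\begin{theorem}\label{fred}
If $t\in\partial\sigma(T)$ and $T-t$ is bounded below on a closed finite codimensional subspace of $X_\C$, then $t$ is a pole of $R$.
\end{theorem}

We also use three classical theorems; see \cite{Ru87,S93}.

\begin{theorem}\label{classical}
\textup{(Rad\'o)} A continuous function on an open subset of $\C$ which is holomorphic off its zero set is holomorphic.

\textup{(Picard)} A holomorphic function on a punctured disc which omits $0$ and $1$ extends meromorphically to the centre.

\textup{(Montel)} A sequence of holomorphic functions on a domain, all omitting $0$ and $1$, has a subsequence converging locally uniformly in the spherical metric.
\end{theorem}

To apply the last two, suppose that $a_1,a_2,a_3$ are holomorphic and have distinct values at each point, that $h$ is meromorphic, and that no $h-a_j$ has a zero. Then the cross-ratio
\begin{equation}\label{cross}
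\chi=\frac{(h-a_1)(a_2-a_3)}{(h-a_3)(a_2-a_1)}
\end{equation}
is holomorphic and omits $0$ and $1$. We recover $h$ from $\chi$ by the M\"obius map sending $(0,1,\infty)$ to $(a_1,a_2,a_3)$.

\begin{definition}
The pair $(x,f)$ is \emph{regular} if $g_{x,f}$ is non-constant on each component of $\rho(T)$, has a pole at each pole of $R$, and has an essential singularity at every other isolated point of $\sigma(T)$.
\end{definition}

\begin{lemma}\label{regular}
A generic pair is regular. If $(x,f)$ is regular and $t$ is an isolated point of $E$, then $\Omega$ contains a punctured disc about $t$, and $g_{x,f}$ does not extend meromorphically to $t$.
\end{lemma}

\begin{proof}
If $0\ne A\in\B(X_\C)$, then $(x,f)\mapsto f(Ax)$ is a non-zero continuous bilinear map on $X\times X^*$, so it is non-zero on a dense open set. Apply this to all non-zero Laurent coefficients of $R$ at the isolated points of $\sigma(T)$, and to $R'(\la)=-R(\la)^2$ for one $\la$ in each component of $\rho(T)$. These are countably many operators, so Baire's theorem gives the first assertion.

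A small punctured disc about $t$ is connected, misses $\partial\Omega$ and meets $\Omega$. It therefore lies in $\Omega$. Either $t$ is isolated in $\sigma(T)$, and is an essential singularity of $g_{x,f}$, or $t$ is a limit of poles of $g_{x,f}$.
\end{proof}

Finally, we say that a meromorphic function $h$ \emph{covers} a compact set $K\subset\C$ on an open set $V$ if $h-w$ has an isolated zero in $V$ for every $w\in K$. By Rouch\'e's theorem and the compactness of $K$, the holomorphic functions on $V$ with this property form an open set for locally uniform convergence.

\section{Generic rank-one perturbations}\label{generic}

For $t\in E$ and $\zeta\in\C$, put
$$
e_{t,\zeta}(\la)=\frac{\zeta}{\la-t}\quad\text{if }\K=\C,\qquad
e_{t,\zeta}(\la)=\frac{\zeta}{\la-t}+\frac{\bar\zeta}{\la-\bar t}\quad\text{if }\K=\R .
$$
Let $\cR_\delta$ be the set of finite sums $\sum_je_{t_j,\zeta_j}$ with $t_j\in E$ and $\sum_j|\zeta_j|^{1/2}<\delta$. Our first proposition says that, up to an arbitrarily small error, such a sum can be added to a weak resolvent by moving the pair slightly.

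\begin{proposition}\label{fractions}
Let $(x,f)\in X\times X^*$ and $r\in\cR_\delta$. Then $g_{x,f}+r$ is a locally uniform limit on $\rho(T)$ of functions $g_{x',f'}$ with $\norm{x'-x}\le3\delta$ and $\norm{f'-f}\le3\delta$.
\end{proposition}

\begin{proof}
By induction on the number of summands, it is enough to treat $r=e_{t,\zeta}$, $\zeta\neq0$, with the bound $3|\zeta|^{1/2}$ in place of $3\delta$. All limits of functions in this proof are locally uniform on $\rho(T)$.

Choose finite dimensional subspaces $V_1\subseteq V_2\subseteq\cdots$ of $X$ such that the closure of their union contains all the vectors $R(\la)x$, or their real and imaginary parts if $\K=\R$. As in Mazur's construction of basic sequences, take finitely many norm one functionals $\phi_j\in X^*$ with $\max_j|\phi_j(v)|\ge\norm{v}/2$ on $V_n$, and put $N_n=\Ker f\cap\bigcap_j\Ker\phi_j$. For $y\in N_n$ and $v\in V_n$ we have $\norm{y+v}\ge\norm v/2$, and so
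\begin{equation}\label{mazur}
\norm{y}\le3\norm{y+v}.
\end{equation}
Theorem \ref{fred} provides unit vectors $y_n\in(N_n)_\C$ with $\norm{(T-t)y_n}\to0$. Then
\begin{equation}\label{approx}
R(\la)y_n-\frac{y_n}{\la-t}=\frac{R(\la)(T-t)y_n}{\la-t}\longrightarrow0 .
\end{equation}

If $\K=\C$, use \eqref{mazur} and the Hahn--Banach theorem to find $v_n\in X^*$ with $\norm{v_n}\le3$, $v_n(V_n)=0$ and $v_n(y_n)=1$. Put $u_n=\zeta y_n$.

If $\K=\R$, first multiply $y_n$ by a unimodular scalar so that $\norm{\re y_n}=1$. Then find $v_n\in X^*$ with $\norm{v_n}\le3$, $v_n(V_n)=0$ and $v_n(\re y_n)=1$. Thus $|v_n(y_n)|\ge1$, and we put $u_n=2\re\bigl(\zeta y_n/v_n(y_n)\bigr)$. Note that \eqref{approx} also holds with $\bar y_n,\bar t$ in place of $y_n,t$.

In both cases $u_n\in X$ and $\norm{u_n}\le2|\zeta|$. From \eqref{approx} and $f(y_n)=0$ we get
$$
g_{u_n,f}\to0,\qquad g_{u_n,v_n}\to e_{t,\zeta}.
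$$
Also $g_{x,v_n}\to0$, because the sequence $(v_n)$ is bounded and tends to zero on the closure of $\bigcup_nV_n$, uniformly on compact sets. Now set $x_n=x+|\zeta|^{-1/2}u_n$ and $f_n=f+|\zeta|^{1/2}v_n$. These are within $3|\zeta|^{1/2}$ of $x$ and $f$, and by bilinearity $g_{x_n,f_n}\to g_{x,f}+e_{t,\zeta}$.
\end{proof}

The next step is purely function theoretic.

\begin{proposition}\label{cover}
Let $(x,f)$ be regular and $g=g_{x,f}$. Let $D$ be an open set meeting $E$, let $M,\delta>0$, and put $K=\{w\in\C:|w|\le M\}$. Then there is $r\in\cR_\delta$ such that $g+r$ covers $K$ on $D\cap\rho(T)$.
\end{proposition}

\begin{proof}
Suppose not. Each $r\in\cR_\delta$ is holomorphic on $\Omega$, and $g$ has a pole at every point of $\Omega\setminus\rho(T)$. Hence:
\begin{itemize}
\item[$(*)$] for every $r\in\cR_\delta$ there is $w\in K$ such that $g+r-w$ has no isolated zero in $D\cap\Omega$.
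\end{itemize}
If $\K=\R$ and $E\cap D$ contains a non-real point, replace $D$ by $D\setminus\R$, which preserves $(*)$. We are then in one of two situations:
\begin{itemize}
\item[(A)] $\K=\C$, or else $\K=\R$ and $D\cap\R=\emptyset$;
\item[(B)] $\K=\R$ and $E\cap D\subseteq\R$.
\end{itemize}

\emph{Case I: $E\cap D$ has an isolated point $t$.} Take distinct $\zeta_1,\zeta_2,\zeta_3\in(0,\delta^2)$. Let $w_j$ be given by $(*)$ for $r=e_{t,\zeta_j}$, and put $a_j=w_j-e_{t,\zeta_j}$. The differences of these rational functions have poles at $t$, so their values are distinct throughout a small punctured disc about $t$ contained in $D\cap\Omega$. By Lemma \ref{regular}, $g-a_j$ is not identically zero on this punctured disc, so by $(*)$ it has no zeros there. Picard's theorem shows that the cross-ratio \eqref{cross}, with $h=g$, is meromorphic at $t$. Then so is $g$, contrary to Lemma \ref{regular}.

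\emph{Case II: $E\cap D$ has no isolated points.} We proceed in five steps.

\emph{Step 1. There are $t\in E\cap D$ and $\la_n\in\Omega$ such that $\la_n\to t$ and $(g(\la_n))$ is bounded.} Otherwise $g$ tends to $\infty$ at every point of $E\cap D$. Choose a disc $D_0\subseteq D$, centred at a point of $E$, such that $|g|>1$ on $D_0\cap\Omega$. The function equal to $1/g$ on $D_0\cap\Omega$ and to $0$ on $D_0\setminus\Omega$ is continuous, and hence holomorphic by Rad\'o's theorem. Its zeros accumulate at the centre of $D_0$, so it vanishes identically. This is impossible, since $D_0$ meets $\rho(T)$.

\emph{Step 2. Rescaling.} Let $t_n$ be a point of $E$ nearest to $\la_n$, and put
$$
d_n=|\la_n-t_n|,\qquad z_n=\frac{\la_n-t_n}{d_n},\qquad E_n=\frac{E-t_n}{d_n}.
$$
Then $t_n\to t$ and $0<d_n\to0$. The functions $\dist(\cdot,E_n)$ are $1$-Lipschitz and vanish at $0$. Passing to a subsequence, we may assume that they converge locally uniformly and that $z_n\to z_0$. Let $E_\infty$ be the zero set of the limit function. Then $0\in E_\infty$, and $z_0\notin E_\infty$ because $\dist(z_n,E_n)=1$. Each $\tau\in E_\infty$ has the form
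\begin{equation}\label{tau}
\tau=\lim_n\frac{s_n-t_n}{d_n},\qquad s_n\in E,\quad s_n\to t.
\end{equation}
In situation (B), $s_n$ and $t_n$ are real for large $n$, so $E_\infty\subseteq\R$.

Let $W$ be the component of $\C\setminus E_\infty$ containing $z_0$, and let $C\subset W$ be compact and connected, with $z_0$ in its interior. For large $n$, the connected set $t_n+d_nC$ lies in $D$, misses $E=\partial\Omega$ and contains $\la_n$. It therefore lies in $D\cap\Omega$. Thus
$$
g_n(z)=g(t_n+d_nz)
$$
is defined and meromorphic near any given compact subset of $W$, for large $n$.

\emph{Step 3. The available perturbations.} Let $\mathcal L$ be the linear span of the constant $1$ and the functions $1/(z-\tau)$, $\tau\in E_\infty$, with complex coefficients in situation (A) and real coefficients in situation (B). We claim that for each $q\in\mathcal L$ there are $r_n\in\cR_\delta$ such that
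\begin{equation}\label{qn}
q_n(z):=r_n(t_n+d_nz)\longrightarrow q(z)\quad\text{locally uniformly on }W.
\end{equation}
Each summand of $q$ will be obtained from a fraction $\zeta_n/(\la-s_n)$ with $s_n\in E$, $s_n\to t$ and $\zeta_n\to0$.

For $c/(z-\tau)$, take $s_n$ from \eqref{tau} and $\zeta_n=cd_n$. For a constant $c$, recall that $t$ is not isolated in $E$. We can therefore choose $s_n\in E$ tending to $t$ so slowly that $|s_n-t_n|/d_n\to\infty$, and we take $\zeta_n=c(t_n-s_n)$. In both cases $\zeta_n/(t_n+d_nz-s_n)$ has the required limit.

If $\K=\C$, this fraction is $e_{s_n,\zeta_n}$. In situation (B), $s_n$ and $\zeta_n$ are eventually real and the fraction is $e_{s_n,\zeta_n/2}$. If $\K=\R$ in situation (A), we use $e_{s_n,\zeta_n}$. The extra term $\bar\zeta_n/(t_n+d_nz-\bar s_n)$ then tends to zero, because $t\ne\bar t$. Since $q$ has finitely many summands and all the coefficients $\zeta_n$ tend to zero, the resulting sums lie in $\cR_\delta$ for large $n$. This proves the claim.

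\emph{Step 4. A subsequence of $(g_n)$ converges spherically, locally uniformly on $W$, to a meromorphic function $G$.} For $j=1,2,3$, apply Step 3 to the constant $c_j=j(2M+1)$, obtaining $q_{j,n}\to c_j$. Let $w_{j,n}\in K$ be the corresponding values from $(*)$. After passing to a subsequence, the functions $a_{j,n}=w_{j,n}-q_{j,n}$ converge to constants $a_j$. These are distinct, since $|a_j+c_j|\le M$.

Let $W'$ be a relatively compact subdomain of $W$. For large $n$, each $g_n-a_{j,n}$ is either identically zero or zero-free on $W'$. If the first alternative occurs infinitely often, we already have a convergent subsequence on $W'$. Otherwise Montel's theorem applies to the cross-ratios \eqref{cross} formed from $g_n$ and the $a_{j,n}$. The M\"obius maps which recover $g_n$ converge, uniformly on the sphere and over $W'$, to the one sending $(0,1,\infty)$ to $(a_1,a_2,a_3)$. So again a subsequence of $(g_n)$ converges on $W'$. A diagonal argument gives a limit $G$ on $W$. It is not identically $\infty$, because $g_n(z_n)=g(\la_n)$ is bounded.

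\emph{Step 5. Conclusion.} There is a non-constant $q\in\mathcal L$ with a zero $z_1\in W$ which is not a pole of $G$. Indeed, in situation (A) take any $z_1\in W$ which is not a pole, and $q=1-z_1/z$. In situation (B) with $E_\infty\ne\R$, the domain $W=\C\setminus E_\infty$ contains a real interval, and the same formula works with $z_1$ real. In situation (B) with $E_\infty=\R$, take any $z_1\in W$ which is not a pole, and
$$
q(z)=\frac{(z-z_1)(z-\bar z_1)}{z(z-1)}.
$$

Choose a closed disc $\Delta\subset W$ about $z_1$ such that $G$ has no poles in $\Delta$ and $q$ has no zeros on $\partial\Delta$. Multiplying $q$ by a large positive number, we may assume that $|q|>|G|+M+1$ on $\partial\Delta$. Take $r_n,q_n$ as in \eqref{qn}. For large $n$, the function $g_n+q_n$ is holomorphic near $\Delta$ and
$$
|(g_n+q_n-w)-q|<|q|\quad\text{on }\partial\Delta,\quad\text{for all }w\in K.
$$
By Rouch\'e's theorem, $g+r_n-w$ has an isolated zero in $t_n+d_n\Delta\subset D\cap\Omega$ for every $w\in K$. This contradicts $(*)$.
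\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
For an open disc $D$ meeting $E$ and $M\in\N$, let $U_{D,M}$ be the set of pairs $(x,f)$ such that $g_{x,f}$ covers $\{|w|\le M\}$ on $D\cap\rho(T)$. This set is open. By Propositions \ref{cover} and \ref{fractions}, and the openness of the covering property, its closure contains every regular pair. So it is dense. Letting $D$ run through a countable base, we see that a generic pair is regular and that $g=g_{x,f}$ takes every complex value in every neighbourhood of every point of $E$.

Fix such a pair and $\alpha\neq0$, and put $S=T+\alpha\,x\otimes f$. Then
$$
\Lambda:=\sigma(S)\setminus\sigma(T)=\{\la\in\rho(T):g(\la)=1/\alpha\}
$$
accumulates at every point of $E$. It has no accumulation point in $\Omega$, since $g$ is meromorphic and non-constant on each component of $\Omega$. Hence its set of accumulation points is $E$, and each point of $\Lambda$ is isolated in $\sigma(S)$. The Riesz projection at such a point is the residue of the last term in \eqref{res}. This residue is a finite sum of rank-one operators.
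\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $T$ is not algebraic. Then $p(T)$ has infinite rank for every non-zero polynomial $p$, since finite rank operators are algebraic. Let $(x,f)$ be as in Theorem \ref{eigen}, let $\alpha\neq0$, and put $S=T+\alpha\,x\otimes f$. As $E\ne\emptyset$, the points of $\sigma(S)\setminus\sigma(T)$ give an infinite sequence of non-zero Riesz projections $Q_n\in\B(X)$. They satisfy $Q_nQ_m=0$ for $n\neq m$, and they commute with every operator that commutes with $S$. Therefore
$$
Y=\Bigl[\bigcup_nQ_{2n}X\Bigr]
$$
is hyperinvariant for $S$ and infinite dimensional. Each $Q_{2n+1}$ vanishes on $Y$, so the subspaces $Q_{2n+1}X$ are linearly independent modulo $Y$. Hence $Y$ is a half-space.

Now let $T$ be algebraic, and let $S$ be \emph{any} finite rank perturbation of $T$. For every polynomial $p$, the difference $p(S)-p(T)$ has finite rank. In particular $S$ is algebraic. If $p\in\K[z]$ is irreducible, the field $\mathbb F=\K[z]/(p)$ is $\R$ or $\C$. Letting $z$ act as $S$ makes $N=\Ker p(S)$ a Banach space over $\mathbb F$, under an equivalent norm, and $S$ acts on $N$ as a scalar from $\mathbb F$.

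For some irreducible factor $p$ of the minimal polynomial of $S$, the space $N$ is infinite dimensional, because $\dim\Ker(AB)\le\dim\Ker A+\dim\Ker B$. Every infinite dimensional Banach space contains a half-space, and any $\mathbb F$-linear half-space of $N$ is an invariant half-space for $S$. This proves (1). Under the hypothesis of (2), $p(S)$ has infinite rank, so $N$ itself is a hyperinvariant half-space.

For (3), take an irreducible $p$ such that $p(T)$ has finite rank. Then $N=\Ker p(S)$ has finite codimension. Since $S$ is algebraic, there is a finite dimensional $S$-invariant subspace $Z$ with $Z+N=X$. Let $N_0$ be a closed $\mathbb F$-linear complement of $Z\cap N$ in $N$, so that $X=Z\oplus N_0$. Every bounded $\mathbb F$-linear operator on $N_0$, extended by zero on $Z$, commutes with $S$. An infinite dimensional hyperinvariant subspace contains a non-zero vector of $N_0$, and hence all of $N_0$. It therefore has finite codimension.
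\end{proof}

\begin{remark}\label{sharp}
The dense $G_\delta$ set in Theorem \ref{main} cannot be replaced by a non-empty open set. This follows from an example in \cite{TW17}. Let $T$ be the Donoghue operator on complex $\ell_2$, given by $Te_1=0$ and $Te_{n+1}=2^{-n}e_n$. Its proper invariant subspaces are finite dimensional \cite[Theorem 4.12]{RR03}, so $\alpha=0$ must be excluded. If $x\in Z=[e_1,\dots,e_n]$ and $f$ is arbitrary, then $T+x\otimes f$ leaves $Z$ invariant and induces a copy of $2^{-n}T$ on $\ell_2/Z$. It therefore has no invariant half-space, and such pairs $(x,f)$ are dense.
\end{remark}

\section{Quasinilpotent operators}\label{quasi}

In this section $T$ is quasinilpotent but not nilpotent, so $E=\{0\}$. Let $\nu$ be normalized Lebesgue measure on the unit circle. For $h$ holomorphic on $\C\setminus\{0\}$ and $s>0$, put
$$
I_s(h)=\int\log|h(sz)|\,d\nu(z),\qquad m(s)=\sup\{I_s(g_{u,v}):\norm u,\norm v\le1\},
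$$
where $u\in X$ and $v\in X^*$. The number $m(s)$ is finite. The functional $I_s$ is continuous, for locally uniform convergence, at every $h\not\equiv0$. To see this, factor out the zeros near the circle $|\la|=s$, and use Hurwitz's theorem and the identity $I_s(\la-a)=\log\max(s,|a|)$.

We shall show that, generically, $I_s(g_{x,f}-w)$ is nearly as large as $m(s)$ along a sequence of radii, for every $w$. The following lemma deals with all values $w$ at once.

\begin{lemma}\label{energy}
There is an absolute constant $C_0$ with the following property. For every continuous function $h$ on the unit circle, there is $\xi\in[0,1]$ such that $H(z)=h(z)+\xi/z$ satisfies
$$
\int\log^+\frac1{|H-w|}\,d\nu\le C_0\qquad\text{for all }w\in\C.
$$
\end{lemma}

\begin{proof}
For $a,b\in\C$ with $b\neq0$ we have $\int_0^1|a+\xi b|^{-1/2}d\xi\le3|b|^{-1/2}$. By Fubini's theorem there is $\xi\in[0,1]$ such that
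$$
\iint\frac{d\nu(z)\,d\nu(z')}{|H(z)-H(z')|^{1/2}}\le A:=3\iint\frac{d\nu(z)\,d\nu(z')}{|z-z'|^{1/2}}<\infty .
$$
On the set $\{|H-w|<\tau\}$ any two values of $H$ differ by less than $2\tau$. Hence $\nu\{|H-w|<\tau\}^2\le A(2\tau)^{1/2}$, and
$$
\int\log^+\frac1{|H-w|}\,d\nu=\int_0^1\nu\{|H-w|<\tau\}\,\frac{d\tau}\tau\le4\cdot2^{1/4}A^{1/2}.\qedhere
$$
\end{proof}

\begin{proposition}\label{growth}
For a generic pair $(x,f)$ and every $w\in\C$, there are arbitrarily small $s>0$ such that
\begin{equation}\label{big}
I_s(g_{x,f}-w)>m(s)-\tfrac12\log(1/s).
\end{equation}
\end{proposition}

\begin{proof}
For $M\in\N$, let $U_M$ be the set of pairs for which there is $s<1/M$ such that \eqref{big} holds for all $|w|\le M$. It is open, by the continuity of $I_s$ and compactness. It suffices to show that it is dense. Fix $(x,f)$ and $\delta>0$, and let $s<\min(\delta^2,1/M)$.

For $a,b\in\C$, the mean of $\log|a+\xi b|$ over $\xi\in[-\delta,\delta]$ is at least $\log|b|+\log\delta-1$. So, for holomorphic $h_0$ and $h_1\not\equiv0$, there is $\xi\in[-\delta,\delta]$ with
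$$
I_s(h_0+\xi h_1)\ge I_s(h_1)+\log\delta-1 .
$$
Choose $u,v$ of norm at most one with $I_s(g_{u,v})\ge m(s)-1$. Apply the last inequality first to $g_{x,v}$ and $g_{u,v}$, obtaining $x_1=x+\xi_1u$. Then apply it to $g_{x_1,f}$ and $g_{x_1,v}$, obtaining $f_1=f+\xi_2v$. The function $g_1=g_{x_1,f_1}$ satisfies
$$
I_s(g_1)\ge m(s)+2\log\delta-3.
$$

Apply Lemma \ref{energy} to $z\mapsto g_1(sz)$, and with the resulting $\xi$ put $H(\la)=g_1(\la)+\xi s/\la$. If $|\la|=s$ and $|w|\le M$, then $|g_1|\le(M+2)\max(1,|H-w|)$. Using $\log a=\log^+a-\log^+(1/a)$, we obtain
$$
I_s(H-w)\ge m(s)+2\log\delta-3-\log(M+2)-C_0\qquad(|w|\le M).
$$
If $s$ was chosen small enough in terms of $\delta$ and $M$, the right side exceeds $m(s)-\frac12\log(1/s)$. Since $\xi s/\la\in\cR_\delta$, Proposition \ref{fractions} and the continuity of $I_s$ give a pair in $U_M$ whose coordinates are within $4\delta$ of $x$ and $f$.
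\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Let $(x,f)$ satisfy Theorem \ref{eigen} and Proposition \ref{growth}. Fix $\alpha\neq0$, and write $g=g_{x,f}$ and $S=T+\alpha\,x\otimes f$. The Riesz projections are residues of the last term in \eqref{res}, and $R(\la)=\sum_{k\geq0}\la^{-k-1}T^k$. Hence $Q_nX\subseteq[T^kx]_{k\geq0}$, and $Q_ny=0$ whenever $f(T^ky)=0$ for all $k$.

For the reverse inclusions we use the following claim: \emph{if $y\in X$, $\phi\in X^*$, and $h=g_{y,\phi}/(1-\alpha g)$ has no poles in $\C\setminus\{0\}$, then $\phi(T^ky)=0$ for all $k\ge0$.} Otherwise $h$ is a non-zero entire function of $1/\la$ which vanishes at $\la=\infty$. Jensen's formula then gives a constant $c$ such that
$$
I_s(h)\ge\log(1/s)-c\qquad(0<s<1).
$$
On the other hand, $I_s(g_{y,\phi})\le m(s)+\log(\norm y\norm\phi)$. By \eqref{big} with $w=1/\alpha$, there are arbitrarily small $s$ for which
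$$
I_s(h)\le\log\frac{\norm y\norm\phi}{|\alpha|}+\tfrac12\log(1/s).
$$
This contradiction proves the claim.

From \eqref{res} we have
$$
\phi\bigl((\la-S)^{-1}x\bigr)=\frac{g_{x,\phi}(\la)}{1-\alpha g(\la)},\qquad
f\bigl((\la-S)^{-1}y\bigr)=\frac{g_{y,f}(\la)}{1-\alpha g(\la)}.
$$
If $P$ is the Riesz projection at an isolated point of $\sigma(S)$, then $(\la-S)^{-1}(I-P)$ is holomorphic at that point. So if $\phi$ annihilates every $Q_nX$, the first function has no poles in $\C\setminus\{0\}$. By the claim, $\phi$ annihilates $[T^kx]_{k\ge0}$, and the Hahn--Banach theorem gives the first equality. Likewise, if $Q_ny=0$ for all $n$, the second function has no poles in $\C\setminus\{0\}$, and so $f(T^ky)=0$ for all $k$.
\end{proof}

\begin{remark}
If $T$ has a cyclic vector $x_0$, then all vectors $p(T)x_0$ with $p(0)\neq0$ are cyclic, so the cyclic vectors form a dense $G_\delta$ set. Thus the root vectors of a generic $T+\alpha\,x\otimes f$ at its non-zero eigenvalues span $X$ if and only if $T$ is cyclic. For completeness results when the unperturbed operator is compact and normal, see \cite{BY15}.

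If $T$ has no non-trivial invariant subspace, as in \cite{R97,B26}, then the $Q_n$ also separate the points of $X$. When $\K=\C$ and $1/\alpha$ is not one of the countably many critical values of $g_{x,f}$, every $Q_n$ has rank one by \eqref{res}. In that case $T+\alpha\,x\otimes f$ is diagonal with respect to a Markushevich basis of $X$.
\end{remark}

\begin{remark}
Our argument moves both $x$ and $f$. We have not decided whether $x$ can be prescribed. That is, if $[T^kx]_{k\ge0}$ is infinite dimensional, must $T+x\otimes f$ have an invariant half-space for some $f$ of arbitrarily small norm? For complex scalars this is known when $\sigma(T)$ is countable and $T$ has no eigenvalues \cite{TW17}. Remark \ref{sharp} shows that the condition on $x$ cannot be dropped.
\end{remark}

\end{document}
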